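\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm,algorithmic}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\calD}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\omegainit}{\omega^{\tt init}}

\title{\Large\bf The Worst-Case Running Time in the\\ Commutative Algorithmic Lov\'asz Local Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study resampling algorithms for the Lov\'asz Local Lemma that may select the next flaw by an arbitrary rule. Kolmogorov proved an exponential tail bound on their running time under a commutativity condition, and later work determined the worst-case expectation. We consider the whole distribution.

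We prove that under Shearer's condition, with no slack, a commutative algorithm makes $t$ or more steps with probability at most $t+1$ times the corresponding probability for Shearer's extremal instance. This determines the worst-case tail up to a linear factor, for every dependency graph and every $t$. For oracles that can be run from a resampling table, such as those of Moser and Tardos, we determine it exactly: the execution log is stochastically dominated by that of the extremal instance, even if the selection rule knows all future random choices. The proof is a version of Shearer's induction over a trace monoid.

We then show that exact domination is false for general commutative oracles: with $n$ flaws, a factor of order $\sqrt n$ can be lost.
\end{abstract}

\section{Introduction}
Consider a set $\Omega$ of states and a finite family $F$ of subsets of $\Omega$, called {\em flaws}. The goal is to find a state that belongs to no flaw. The Lov\'asz Local Lemma (LLL)~\cite{EL} guarantees such a state when the flaws are unlikely under some measure $\omega$ and have a sparse dependency graph. Shearer~\cite{Shearer} found the best possible condition of this kind, together with an {\em extremal instance} in which adjacent flaws never occur together.

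Moser and Tardos~\cite{MT} made the LLL constructive for product spaces (the {\em variable model}). Their algorithm repeatedly picks a flaw of the current state and resamples its variables. Kolipaka and Szegedy~\cite{KS} showed that under Shearer's condition it makes at most $W$ steps in expectation, where $W$ is an explicit function of the graph and the probabilities. The method was extended to permutations~\cite{HS}, and then to abstract spaces in which every flaw has its own resampling oracle~\cite{AI,HV,AIK}. In the abstract setting the probability of a flaw is replaced by a {\em charge}.

The abstract analyses needed particular rules for selecting flaws. Kolmogorov~\cite{K} introduced {\em commutativity} and proved that it allows every rule. His main theorem bounds the probability of making $t$ or more steps by $\theta^{t-T_0}$, where $\theta<1$ measures the slack in the LLL condition and $T_0$ is explicit. Iliopoulos~\cite{Il} established the witness tree lemma for strongly commutative oracles, and so obtained the bound $W$ on the expectation without slack. Harris, Iliopoulos and Kolmogorov~\cite{HIK} showed that it suffices for the transition matrices of non-adjacent flaws to commute. In the variable model with $n$ variables, Haeupler and Harris~\cite{HH} proved that $O(W+\log^2 n/(1-\theta))$ steps suffice with high probability.

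The extremal instance takes exactly $W$ steps in expectation, so the worst-case mean is known. The tail bounds above are not sharp, and the bound of~\cite{K} can be off by a factor exponential in $|F|$. We ask the following: given the graph, the charges and $t$, how large can the probability of making $t$ steps be? The natural guess is that the extremal instance is the worst one for all $t$ at once. For $t=1$ this is Shearer's theorem. We obtain three results.
\begin{itemize}\setlength\itemsep{0pt}
\item For all commutative oracles and all selection rules the guess is correct up to a factor $t+1$. It is also correct up to a factor $O(\alpha\log(2+W))$, where $\alpha\le|F|$ is the independence number of the graph. This covers the oracles for permutations and perfect matchings treated in~\cite{K}.
\item For oracles that admit a resampling table the guess is exactly correct. This gives the exact worst-case distribution of the number of steps of the Moser--Tardos algorithm over this class of oracles, and of the number of rounds of its parallel version.
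\item The guess is false in general, by a factor $\Omega(\sqrt{|F|})$, even for atomic and strongly commutative oracles.
\end{itemize}

\paragraph{Other related work}
Execution logs have been encoded by stable sequences~\cite{KS}, by witness DAGs~\cite{HH,HIK} and by traces~\cite{Knuth}. We use traces, also known as heaps of pieces~\cite{CF,Viennot}. The law of the log on extremal instances is known; see~\cite{Knuth,GJL,Jerrum}. Other notions of commutativity, designed for convergence criteria different from Shearer's, appear in~\cite{AIS,K2}.

\section{Background and preliminaries}
The set $\Omega$ is finite or countable, and $\omega$ is a probability distribution on it with full support. We treat $F$ as an indexed family. For $\sigma\in f$, the oracle of $f$ moves to state $\sigma'$ with probability $\rho(\sigma'|f,\sigma)$; we then say that $f$ is {\em addressed}.

\begin{algorithm}[!h]
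\caption{Resampling with initial distribution $\omegainit$ and strategy $\Lambda$}\label{alg}
\begin{algorithmic}[1]
\STATE draw $\sigma$ from $\omegainit$
\WHILE{$\sigma$ belongs to some flaw}
\STATE let $\Lambda$ choose a flaw $f\ni\sigma$, and replace $\sigma$ by a sample from $\rho(\cdot|f,\sigma)$
\ENDWHILE
\end{algorithmic}
\end{algorithm}

The strategy may be randomized and may depend on the entire history. We write $T$ for the number of steps, and put $\gamma=\sup_\sigma\omegainit(\sigma)/\omega(\sigma)\ge1$.

Let $A_f$ be the matrix with entries $A_f[\sigma,\sigma']=\rho(\sigma'|f,\sigma)$ for $\sigma\in f$, and with zero rows for $\sigma\notin f$. Distributions are row vectors. We fix {\em charges} $\lambda_f>0$ such that, entrywise,
\begin{equation}\label{eq:charge}
\omega A_f\le\lambda_f\,\omega\qquad\forall f\in F.
\end{equation}
This is the condition used in~\cite{K}. For the oracles of~\cite{MT,HV} one can take $\lambda_f=\omega(f)$.

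We also fix a symmetric relation $\sim$ on $F$ with $f\sim f$ for all $f$, and let $\Gamma(f)=\{g:g\sim f\}$. (Graphs with missing loops, which are allowed in~\cite{K}, are discussed in Section~\ref{sec:loops}.) A set of flaws is {\em independent} if no two distinct members are adjacent. The largest size of an independent set is denoted by $\alpha$.

\subsection{Commutativity}
\begin{definition}[\cite{HIK}]
The pair $(\rho,\sim)$ is {\em commutative} if $A_fA_g=A_gA_f$ whenever $f\nsim g$.
\end{definition}
Kolmogorov~\cite{K} calls $(\rho,\sim)$ {\em weakly commutative} if, for $f\nsim g$, walks $\sigma_1\xrightarrow{f}\sigma_2\xrightarrow{g}\sigma_3$ can be mapped injectively to walks $\sigma_1\xrightarrow{g}\sigma_2'\xrightarrow{f}\sigma_3$. He calls it {\em strongly commutative} if this map also preserves probabilities. The oracles are {\em atomic} if each column of each $A_f$ has at most one nonzero entry. Strong commutativity implies commutativity. For atomic oracles the two are equivalent, since the middle state of a walk is then determined.

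Our exact result needs the oracles to commute after their random choices have been fixed. The following definition abstracts the resampling table of Moser and Tardos.

\begin{definition}\label{def:table}
A {\em table} for $(\rho,\sim)$ with charges $\lambda$ consists of a probability space $(\Xi,\nu)$, a measurable map $\mathsf s:\Xi\to\Omega$, and for each $f\in F$ a measurable map $\xi\mapsto\xi\cdot f\in\Xi$ that is defined exactly when $\mathsf s(\xi)\in f$. Writing $\xi\cdot fg=(\xi\cdot f)\cdot g$ and so on, we require the following.
\begin{itemize}\setlength\itemsep{0pt}
\item[(i)] For all $t\ge0$, states $\sigma_0,\ldots,\sigma_t$ and flaws $f_1,\ldots,f_t$,
\[
\nu\{\xi:\mathsf s(\xi\cdot f_1\cdots f_i)=\sigma_i\text{ for }0\le i\le t\}=\omega(\sigma_0)\prod_{i=1}^tA_{f_i}[\sigma_{i-1},\sigma_i].
\]
\item[(ii)] If $f\nsim g$ then $\xi\cdot fg$ is defined if and only if $\xi\cdot gf$ is, and then they are equal.
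\item[(iii)] $\nu\{\xi:\xi\cdot f\text{ is defined and lies in }B\}\le\lambda_f\,\nu(B)$ for all $f\in F$ and measurable $B$.
\end{itemize}
\end{definition}
Oracles with a table are commutative and satisfy~\eqref{eq:charge}. Examples are given in Section~\ref{sec:variable}.

\subsection{Parallel version}
The parallel algorithm of~\cite{MT,K} is Algorithm~\ref{alg} with the steps grouped into {\em rounds}. A round starts with $I=\varnothing$. As long as the current state has a flaw that is adjacent to no member of $I$, one such flaw is addressed and added to $I$.

\subsection{Traces and Shearer's condition}\label{sec:traces}
A {\em trace} is a word over $F$, considered up to exchanges of consecutive letters $f\nsim g$. Traces form a cancellative monoid $\M$ with identity $\epsilon$. For $S\subseteq F$ let $\M_S$ be the set of traces with letters in $S$. We write $|x|$ for the length of $x$, and $\lambda^x$ for the product of the charges of its letters.

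The occurrences of letters in a trace $h$ are its {\em pieces}. They carry the partial order generated by putting a piece below every later piece with an adjacent label. Factorizations $h=xy$ correspond bijectively to down-sets of this order. For such a factorization we call $x$ a {\em prefix} of $h$ and write $x\le h$. The {\em closure} of a set of pieces is the smallest down-set containing it. Let $m(h)$ be the number of maximal pieces, and $\hgt(h)$ the number of pieces in a longest chain.

A {\em pyramid} is a trace $P$ with $m(P)=1$. The pyramids $P\le h$ are the closures of single pieces, so there are $|h|$ of them. Pieces whose closures have the same length, or the same height, form an antichain. The labels in an antichain are distinct and form an independent set. Hence
\begin{equation}\label{eq:antichain}
\text{at most $\alpha$ pyramids $P\le h$ have a given length, and at most $\alpha$ have a given height.}
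\end{equation}

For $S\subseteq F$ let $Z_S=Z_S(\lambda)=\sum_I(-1)^{|I|}\prod_{f\in I}\lambda_f$, where $I$ ranges over the independent subsets of $S$. The vector $\lambda$ satisfies {\em Shearer's condition} if $Z_S>0$ for all $S$. This is equivalent to the formulation in~\cite{K}; see~\cite{SS,HV}. We use the following standard fact~\cite{CF,SS,KS,Knuth}: under Shearer's condition,
\begin{equation}\label{eq:CF}
\sum_{x\in\M_S}\lambda^x=\frac1{Z_S}\qquad\forall S\subseteq F.
\end{equation}

\paragraph{The extremal instance}
Let $H^*$ be the random trace with $\Pr[H^*=x]=Z_F\lambda^x$, and let $T^*=|H^*|$. By~\eqref{eq:CF},
\begin{equation}\label{eq:star}
\Pr[x\le H^*]=\lambda^x\qquad\forall x\in\M.
\end{equation}
Put $W=\E[T^*]=\sum_P\lambda^P$, where $P$ ranges over pyramids. This is the bound of Kolipaka and Szegedy, and it is finite.

Now take $\Omega=\M$, and let $\omega$ be the law of $H^*$. Let flaw $f$ be the set of traces $fx$, and let its oracle send $fx$ to $x$. We call this the {\em extremal instance}. It satisfies~\eqref{eq:charge} with equality, it is atomic and strongly commutative, and it is its own table. Under every strategy the addressed flaws spell out the initial state, and a parallel round removes exactly the minimal pieces. Started from $\omega$, it therefore takes $T^*$ steps and $\hgt(H^*)$ rounds.

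\section{Our results}
Throughout, the strategy and the initial distribution are arbitrary. We begin with general commutative oracles.

\begin{theorem}\label{th:general}
Suppose that $(\rho,\sim)$ is commutative and $\lambda$ satisfies Shearer's condition.
\begin{itemize}
\item[(a)] For every integer $t\ge1$,
\[
\Pr[T\ge t]\;\le\;\gamma\cdot\min\bigl\{\,t+1,\;4\alpha\,(1+\ln(1+2W))\,\bigr\}\cdot\Pr[T^*\ge t].
\]
\item[(b)] For every real $\zeta\ge1$ we have $\E[\zeta^T]\le\gamma\,\E[\zeta^{T^*}]$.
\item[(c)] The parallel version makes $s$ or more rounds with probability at most $\gamma\alpha\Pr[\hgt(H^*)\ge s]$.
\end{itemize}
\end{theorem}
The main claim is (a). Parts (b) and (c) follow quickly from known bounds on witness DAGs.

With a table, the extra factors disappear. Let $H$ be the trace formed by all flaws addressed in a run. A set $U\subseteq\M$ is an {\em up-set} if $x\in U$ and $x\le h$ imply $h\in U$.

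\begin{theorem}\label{th:table}
Suppose that $(\rho,\sim)$ has a table whose charges $\lambda$ satisfy Shearer's condition. Then
\[
\Pr[H\in U]\le\gamma\Pr[H^*\in U]\qquad\text{for every up-set }U\subseteq\M.
\]
In particular, $\Pr[T\ge t]\le\gamma\Pr[T^*\ge t]$, and the parallel version makes $s$ or more rounds with probability at most $\gamma\Pr[\hgt(H^*)\ge s]$. This holds even if the strategy can inspect the whole table.
\end{theorem}
For $\omegainit=\omega$, Strassen's theorem~\cite{Strassen} turns this into a coupling in which $H$ is a prefix of $H^*$.

\begin{remark}[Optimality]
In the extremal instance one can choose $\omegainit\le\gamma\omega$ so that $\Pr[H\in U]=\min\{1,\gamma\Pr[H^*\in U]\}$. So for every graph and all $\lambda,\gamma,t$, Theorem~\ref{th:table} gives the exact worst case in its class, and Theorem~\ref{th:general}(a) gives it up to the stated factor. Restricting $\Omega$ to traces of bounded length gives finite instances that approach these values.
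\end{remark}

\begin{remark}[Comparison with~\cite{K}]
If $\lambda/\theta$ satisfies Shearer's condition for some $\theta<1$, the main theorem of~\cite{K} gives $\Pr[T\ge t]\le\gamma\theta^t/Z_F(\lambda/\theta)$ for strongly commutative oracles. Markov's inequality gives $\Pr[T^*\ge t]\le\theta^tZ_F(\lambda)/Z_F(\lambda/\theta)$. Hence, for every choice of $\theta$, the earlier bound exceeds $\gamma\Pr[T^*\ge t]$ by a factor of at least $1/Z_F(\lambda)\ge\exp(\sum_f\lambda_f)$.
\end{remark}

The next bound is explicit. It extends the concentration result of~\cite{HH} to commutative oracles, with a leading constant arbitrarily close to~$1$.

\begin{corollary}\label{cor}
Suppose that $(\rho,\sim)$ is commutative and $\lambda/\theta$ satisfies Shearer's condition, where $\theta<1$. Put $\ell=2\ln(e\alpha)/\ln\theta^{-1}$. Then for $0<\delta\le1/2$ and $r\ge0$,
\[
\Pr\bigl[T\ge(1+\delta)W+\ell(r+1)/\delta\bigr]\le\gamma e^{-r}.
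\]
\end{corollary}

Our last theorem shows that the table cannot be dropped from Theorem~\ref{th:table}. It also shows that Theorem~\ref{th:general} fails under the other hypothesis considered in~\cite{K}, namely weak commutativity with atomicity.

\begin{theorem}\label{th:lower}
There are instances with finite $\Omega$, with $\omegainit=\omega$ and with charges satisfying Shearer's condition that have the following properties.
\begin{itemize}
\item[(a)] For every integer $L\ge4$: the instance has $L^2+L+1$ flaws and is atomic and strongly commutative, and for each $t\ge2L^3$ some strategy has $\Pr[T\ge t]\ge\frac L{400}\Pr[T^*\ge t]$.
\item[(b)] For every large $n$: the instance has $n+1$ flaws, is atomic and weakly commutative, and has $W<2n$, but some strategy has $\Pr[T\ge n^2/10]\ge1/10$.
\end{itemize}
\end{theorem}
Thus the best general factor in Theorem~\ref{th:general}(a) lies between $\Omega(\sqrt\alpha)$ and $O(\alpha\log(2+W))$. We have not determined its order. We also do not know whether the factor can be removed for the particular oracles used for permutations and perfect matchings.

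\paragraph{Our techniques}
For Theorem~\ref{th:general} we use only that a trace $x$ is a prefix of $H$ with probability at most $\gamma\lambda^x$. We grow a prefix of $H$ by adding pieces in random order, and stop when appending an independent copy of $H^*$ would bring the length to $t$. The last step adds a pyramid, which may overshoot by a lot. Moving this pyramid to the front of the trace changes neither weight nor length, and after this move the sum over all earlier steps equals one.

For Theorem~\ref{th:table} we follow the scheme of Shearer's proof~\cite{Shearer,SS}, which shows that the probability of avoiding the flaws in $S$, divided by $Z_S$, is monotone in $S$. We replace this probability by a function on $\M$, and monotonicity by an inequality involving positive operators on such functions. The operators come from the factorization of a trace into pyramids, which was used for random generation by Abbes and Jug\'e~\cite{AJ}.

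\section{Proof of Theorem~\ref{th:general}}

\subsection{Prefixes of the execution log}
The first lemma is essentially known. See~\cite{HH} for the variable model, and~\cite{HIK} for commutative oracles and witness DAGs with one sink. The proof is that of~\cite{HIK}. By commutativity, the product $A_x=A_{f_1}\cdots A_{f_k}$ depends only on the trace $x=f_1\cdots f_k$.

\begin{lemma}\label{lem:prefix}
The algorithm terminates almost surely, and $\Pr[x\le H]\le\gamma\,\omega A_x\one$. Consequently,
\begin{equation}\label{eq:prefix}
\Pr[x\le H]\le\gamma\lambda^x\qquad\forall x\in\M.
\end{equation}
\end{lemma}
\begin{proof}
Let $H_t$ be the trace of the first $\min\{t,T\}$ steps. We show by induction on $t$ that $\Pr[x\le H_t]\le(A_x\one)(\sigma)$ for every starting state $\sigma$ and every strategy. This is clear if $x=\epsilon$, if $t=0$, or if $\sigma$ has no flaws.

Otherwise condition on the first flaw $f$, and write $H_t=fh$. A down-set of $fh$ either contains the first piece or contains no piece with a label in $\Gamma(f)$. So $x\le fh$ is possible only in one of the following two cases, which exclude each other.
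\begin{itemize}\setlength\itemsep{0pt}
\item $x=fx'$. Then we need $x'\le h$. By induction the probability is at most $(A_fA_{x'}\one)(\sigma)=(A_x\one)(\sigma)$.
\item No letter of $x$ is adjacent to $f$. Then we need $x\le h$. The probability is at most $(A_fA_x\one)(\sigma)=(A_xA_f\one)(\sigma)\le(A_x\one)(\sigma)$.
\end{itemize}
Averaging over $\sigma$ and using~\eqref{eq:charge}, we get $\Pr[x\le H_t]\le\gamma\,\omega A_x\one\le\gamma\lambda^x$. Summing over pyramids gives $\E|H_t|\le\gamma W$. Now let $t\to\infty$.
\end{proof}

Fix a trace $h$ and $r\in[0,1]$, and mark each piece independently with probability $1-r$. If $h=xy$, then the closure of the marked pieces is $x$ exactly when all maximal pieces of $x$ are marked and no piece of $y$ is. Therefore
\begin{equation}\label{eq:mark}
\sum_{xy=h}(1-r)^{m(x)}r^{|y|}=1.
\end{equation}
Let $\beta_k(h,r)\le1$ be the part of this sum with $|y|\le k$. If $|h|>k$ and the last $k+1$ letters of a fixed word representing $h$ are unmarked, then $|y|>k$. Hence
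\begin{equation}\label{eq:beta}
\beta_k(h,r)\le1-r^{k+1}\qquad\text{if }|h|>k.
\end{equation}

\subsection{Proof of Theorem~\ref{th:general}(a)}
In this subsection $H$ can be any random trace satisfying~\eqref{eq:prefix}. The letter $P$ always ranges over pyramids.

\begin{lemma}\label{lem:key}
For integers $0\le k<t$,
\[
\Pr[|H|\ge t]\cdot\Pr[T^*\le k]\;\le\;\gamma\sum_{h:\,|h|\ge t}\Pr[H^*=h]\;c_k(h),
\]
where
\[
c_k(h)=\sum_{\substack{Pz=h\\|z|<t}}\int_0^1r^{t-|z|-1}\beta_k(z,r)\,dr.
\]
\end{lemma}
\begin{proof}
If $|H|>t$, replace $H$ by one of its prefixes of length $t$. This preserves~\eqref{eq:prefix}.

Fix an integer $0\le j\le k$ and a trace $h$ of length $t$. Give the pieces of $h$ independent uniform values in $(0,1)$, and reveal the pieces in decreasing order of value. Let $v$ be the first piece at which the closure of the revealed pieces has length at least $t-j$. Let $x$ be the closure just before $v$ is revealed. The closure just afterwards is $xP$, where $P$ is a pyramid with maximal piece $v$, and
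\begin{equation}\label{eq:cross}
|x|+j<t\le|x|+|P|+j.
\end{equation}
Conversely, take a pair $(x,P)$ with $xP\le h$ that satisfies~\eqref{eq:cross}. It determines the piece $v$. It is the outcome of the experiment exactly when the $m(x)$ maximal pieces of $x$ have larger values than $v$, and the $t-|x|-1$ pieces outside $x$ other than $v$ have smaller values. Integrating over the value $r$ of $v$, we see that this has probability
\[
a(x)=\int_0^1(1-r)^{m(x)}r^{t-|x|-1}\,dr,
\]
which does not depend on $h$. So the numbers $a(x)$ sum to $1$ over all pairs $(x,P)$ with $xP\le h$ that satisfy~\eqref{eq:cross}. We apply this to $h=H$ on the event $|H|=t$, take expectations, and use~\eqref{eq:prefix}:
\[
\Pr[|H|\ge t]\le\gamma\sum_{(x,P)\text{ satisfying }\eqref{eq:cross}}\lambda^x\lambda^P\,a(x).
\]
For each trace $y$ with $|y|\le k$, take $j=|y|$ and multiply by $\Pr[H^*=y]=Z_F\lambda^y$. Summing over $y$ gives
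\[
\Pr[|H|\ge t]\cdot\Pr[T^*\le k]\le\gamma\sum_{\substack{P,x,y:\ |y|\le k\\|xy|<t\le|Pxy|}}Z_F\lambda^{Pxy}\int_0^1r^{t-|xy|-1}\,(1-r)^{m(x)}r^{|y|}\,dr.
\]
It remains to group the terms first by $z=xy$ and then by the product $Pz$.
\end{proof}

\paragraph{The factor $t+1$}
Take $k=t-1$ and let $|h|\ge t$. Each integral in $c_k(h)$ is at most $1$. The terms correspond to the pieces whose closure has length greater than $|h|-t$. The first $|h|-t$ letters of a word representing $h$ are not among these pieces, so $c_k(h)\le t$. By Lemma~\ref{lem:key},
\[
\Pr[|H|\ge t]\le\Pr[|H|\ge t]\Pr[T^*<t]+\Pr[T^*\ge t]\le(\gamma t+1)\Pr[T^*\ge t].
\]

\paragraph{The factor independent of $t$}
Let $k$ be the least integer with $\Pr[T^*\le k]\ge1/2$. Then $\Pr[T^*\ge k]>1/2$, so $k\le2W$. If $t\le k$, the claimed bound exceeds $1$. Assume that $t>k$.

By~\eqref{eq:antichain}, each value of $d=t-|z|\ge1$ occurs in at most $\alpha$ terms of $c_k(h)$. A term with $|z|\le k$ is at most $1/d$, and these terms involve at most $k+1$ values of $d$. By~\eqref{eq:beta}, a term with $|z|>k$ is at most $\frac1d-\frac1{d+k+1}$. Therefore
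\[
c_k(h)\le\alpha\sum_{d=1}^{k+1}\frac1d+\alpha\sum_{d\ge1}\Bigl(\frac1d-\frac1{d+k+1}\Bigr)=2\alpha\sum_{d=1}^{k+1}\frac1d\le2\alpha\,(1+\ln(1+2W)).
\]
Since $\Pr[T^*\le k]\ge1/2$, Lemma~\ref{lem:key} completes the proof of part (a).

\subsection{Proofs of Theorem~\ref{th:general}(b,c) and Corollary~\ref{cor}}
Setting $r=1/\zeta$ in~\eqref{eq:mark} gives $\zeta^{|h|}=\sum_{x\le h}(1-1/\zeta)^{m(x)}\zeta^{|x|}$. The coefficients are non-negative and do not depend on $h$. So (b) follows by comparing~\eqref{eq:prefix} with~\eqref{eq:star}.

For (c) we recall why the number of rounds is at most $\hgt(H)$; see~\cite{K,HIK}. If $f\nsim g$ and $\sigma\notin g$, then $(A_fA_g\one)(\sigma)=(A_gA_f\one)(\sigma)=0$. Thus addressing $f$ cannot create $g$. It follows that a flaw addressed in round $i+1$ was present at the end of round $i$, and so is adjacent to a flaw addressed in round $i$. This yields a chain with one piece from each round.

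If $\hgt(H)\ge s$, then some pyramid of height exactly $s$ is a prefix of $H$. By~\eqref{eq:prefix}, \eqref{eq:star} and~\eqref{eq:antichain},
\[
\Pr[\hgt(H)\ge s]\le\gamma\sum_{\hgt(P)=s}\Pr[P\le H^*]\le\gamma\alpha\Pr[\hgt(H^*)\ge s].
\]

\begin{proof}[Proof of Corollary~\ref{cor}]
Put $\eta=\ln\theta^{-1}$, $b_i=\sum_{|P|=i}\lambda^P$ and $G(\zeta)=\E[\zeta^{T^*}]$. A trace $h$ has $|h|$ factorizations $h=Pz$, so $\zeta G'(\zeta)=G(\zeta)\sum_ib_i\zeta^i$. Since $W=\sum_ib_i$, for $0\le u<\eta$ we obtain
\[
\ln G(e^u)=uW+\sum_{i\ge1}\frac{b_i}i\,(e^{ui}-1-ui).
\]
Applying~\eqref{eq:star} and~\eqref{eq:antichain} with the charges $\lambda/\theta$ gives $b_i\theta^{-i}\le\alpha$. Hence $b_i\le e^{-\eta i/2}$ for $i>\ell$.

Take $u=\delta/\ell\le\eta/4$. The terms with $i\le\ell$ sum to at most $u^2\ell W=u\delta W$. The others sum to at most $\frac{u^2}2\sum_iie^{-\eta i/4}\le8u^2/\eta^2\le1$. By (b), $\E[e^{uT}]\le\gamma e^{u(1+\delta)W+1}$. Markov's inequality gives the claim.
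\end{proof}

\subsection{Graphs with missing loops}\label{sec:loops}
Let $F_0$ be a set of flaws $f$ with $A_f^2=0$, so that addressing $f$ always removes it. The cluster expansion condition of~\cite{K} omits the loops at such flaws. Without slack, it asks for numbers $\mu_f>0$ with $\lambda_f\sum_I\prod_{g\in I}\mu_g\le\mu_f$. Here $I$ ranges over the independent subsets of $\Gamma(f)-\{f\}$ if $f\in F_0$, and of $\Gamma(f)$ otherwise.

Put $p_f=\lambda_f/(1+\lambda_f)$ for $f\in F_0$, and $p_f=\lambda_f$ otherwise. Restoring the loop at $f$ adds $\mu_f$ to the sum, so $p$ satisfies the cluster expansion condition with all loops. It therefore satisfies Shearer's condition~\cite{BFPS,HV}. The following statement thus covers this case as well, although we claim no optimality for it.

\begin{proposition}
If $(\rho,\sim)$ is commutative and $p$ satisfies Shearer's condition, then Theorem~\ref{th:general} holds with $H^*$, $T^*$ and $W$ defined from $p$.
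\end{proposition}
\begin{proof}
Let $J$ be independent, let $f\in J$, and put $\kappa=\omega A_{J-\{f\}}$. By commutativity, $\kappa A_f\le\lambda_f\kappa$. The measure $\kappa A_f$ has total mass $\kappa(f)$. If $f\in F_0$, it vanishes on $f$, and so $\kappa(f)\le\lambda_f(\kappa(\Omega)-\kappa(f))$. In all cases $\kappa(f)\le p_f\kappa(\Omega)$. By induction, $\omega A_J\one\le\prod_{f\in J}p_f$. Thus in the bound $\Pr[x\le H_t]\le\gamma\,\omega A_x\one\le\gamma\lambda^x$, each maximal piece of $x$ may be charged $p_f$ instead of $\lambda_f$.

Almost surely $H_t$ has no factor $ff$ with $f\in F_0$. Form $H_t'$ by replacing each piece labelled $f\in F_0$, independently, by $i\ge1$ consecutive copies with probability $(1-p_f)p_f^{i-1}$. Given a trace $x'$, let $x$ be obtained by collapsing its runs of letters from $F_0$. The event $x'\le H_t'$ requires that $x\le H_t$, that the non-maximal pieces of $x$ get exactly the multiplicities they have in $x'$, and that the maximal pieces get at least these multiplicities. As $\lambda_f(1-p_f)=p_f$ on $F_0$, this has probability at most $\gamma p^{x'}$.

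So $H_t'$ satisfies~\eqref{eq:prefix} with $p$ in place of $\lambda$, and the preceding bounds on length and height apply to it. Its length and height are at least those of $H_t$. Letting $t\to\infty$ finishes the proof.
\end{proof}

\section{Tables and stochastic domination}
We now prove Theorem~\ref{th:table}. By Definition~\ref{def:table}(ii), the partial map $\xi\mapsto\xi\cdot x$ depends only on the trace $x$. By (iii),
\begin{equation}\label{eq:shift}
\nu\{\xi:\xi\cdot x\text{ is defined and lies in }B\}\le\lambda^x\nu(B).
\end{equation}
For $S\subseteq F$ let $\calD_S(\xi)$ be the set of $x\in\M_S$ such that $\xi\cdot x$ is defined. This set is closed under taking prefixes. Fix an up-set $U$, and for $z\in\M$ define
\[
E_S(z)=\{\xi:\ zh\notin U\text{ for all }h\in\calD_S(\xi)\},\qquad\varphi_S(z)=\nu(E_S(z)).
\]
Thus $\varphi_S(z)$ is the probability that $z$ cannot be extended into $U$ by addressing flaws of $S$. We need a lower bound on $\varphi_F(\epsilon)$.

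\subsection{Factorizing traces}
For $R\subseteq S$ let $\M_{S,R}$ be the set of traces in $\M_S$ in which no maximal piece has a label in $R$. For a bounded function $\varphi$ on $\M$ define
\[
(K_{S,R}\,\varphi)(z)=\sum_{x\in\M_{S,R}}\lambda^x\varphi(zx).
\]

\begin{lemma}\label{lem:factor}
(a) $K_{S,R}\one=(Z_R/Z_S)\one$, and $K_{S,R}=K_{S,S'}K_{S',R}$ whenever $R\subseteq S'\subseteq S$.

(b) Let $f\in S$, $S'=S-\{f\}$ and $N=S-\Gamma(f)$. Define $(J\varphi)(z)=\sum_{x\in\M_{S',N}}\lambda^{xf}\varphi(zxf)$. Then $K_{S,S'}=\sum_{i\ge0}J^i$.
\end{lemma}
\begin{proof}
(a) Every $h\in\M_S$ has a unique factorization $h=xy$ with $x\in\M_{S,S'}$ and $y\in\M_{S'}$. Namely, $x$ is the closure of the pieces with labels outside $S'$. Taking $S'=R$ and using~\eqref{eq:CF} gives the first identity. The maximal pieces of $h$ are those of $y$ together with some maximal pieces of $x$, and the latter have labels outside $S'$. So $h\in\M_{S,R}$ if and only if $y\in\M_{S',R}$. This gives the second identity.

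(b) For $x\in\M_{S'}$, the trace $xf$ is a pyramid if and only if all maximal pieces of $x$ have labels in $\Gamma(f)$, that is, $x\in\M_{S',N}$. The non-empty members of $\M_{S,S'}$ are the pyramids in $\M_S$ whose maximal piece is labelled $f$. Each has a unique factorization $(x_1f)\cdots(x_if)$ with all $x_j\in\M_{S',N}$: the product of the first $j$ factors must be the closure of the $j$th occurrence of $f$. Conversely, every such product is a pyramid of this kind.
\end{proof}

\subsection{The induction}
\begin{lemma}\label{lem:step}
In the notation of Lemma~\ref{lem:factor}(b), $\;\varphi_S\ge\varphi_{S'}-\lambda_fK_{S',N}\,\varphi_N+J\varphi_S$.
\end{lemma}
\begin{proof}
Fix $z$. Note that $f$ commutes with every $y\in\M_N$. Since $U$ is an up-set, $zxfy=zxyf\notin U$ implies $zxy\notin U$. Hence
\begin{equation}\label{eq:incl}
E_S(zxf)\subseteq E_N(zx)\qquad\forall x\in\M.
\end{equation}

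Now let $\xi\in E_{S'}(z)-E_S(z)$. There is $h\in\calD_S(\xi)$ with $zh\in U$, and $h$ must contain $f$. Let $xf$ be the closure of the first occurrence of $f$ in $h$. Then $x\in\M_{S',N}$ and $h=xfh'$ for some $h'$. Put $\xi'=\xi\cdot xf$. We make two observations.
\begin{itemize}\setlength\itemsep{0pt}
\item We have $h'\in\calD_S(\xi')$ and $zxfh'\in U$. So $\xi'\notin E_S(zxf)$.
\item If $y\in\calD_N(\xi')$, then $\xi\cdot xfy=\xi\cdot xyf$ is defined. Hence $xy\in\calD_{S'}(\xi)$, and therefore $zxy\notin U$. So $\xi'\in E_N(zx)$.
\end{itemize}
A union bound over $x$, together with~\eqref{eq:shift} and~\eqref{eq:incl}, gives
\[
\varphi_{S'}(z)-\varphi_S(z)\le\sum_{x\in\M_{S',N}}\lambda^{xf}\bigl(\varphi_N(zx)-\varphi_S(zxf)\bigr).
\]
This is the claim.
\end{proof}

\begin{proposition}\label{prop:monotone}
For all $R\subseteq S\subseteq F$ we have $\;\dfrac{\varphi_S}{Z_S}\ge K_{S,R}\,\dfrac{\varphi_R}{Z_R}\;$ pointwise on $\M$.
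\end{proposition}
\begin{proof}
We use induction on $|S|$. If $R=S$ then $K_{S,R}$ is the identity. Otherwise pick $f\in S-R$, and define $S'$, $N$ and $J$ as above.

The induction hypothesis for $N\subseteq S'$ says that $K_{S',N}\,\varphi_N\le(Z_N/Z_{S'})\varphi_{S'}$. From the definition of $Z_S$ we have $Z_S=Z_{S'}-\lambda_fZ_N$. So Lemma~\ref{lem:step} yields
\[
\varphi_S\ge\frac{Z_S}{Z_{S'}}\,\varphi_{S'}+J\varphi_S.
\]
The operator $J$ preserves inequalities, and $\varphi_S\ge0$. Iterating and using Lemma~\ref{lem:factor}(b), we get
\[
\frac{\varphi_S}{Z_S}\ge\sum_{i\ge0}J^i\,\frac{\varphi_{S'}}{Z_{S'}}=K_{S,S'}\,\frac{\varphi_{S'}}{Z_{S'}}.
\]
By the induction hypothesis for $R\subseteq S'$, the right side is at least $K_{S,S'}K_{S',R}\,\varphi_R/Z_R$. Lemma~\ref{lem:factor}(a) finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{th:table}: a wrap-up}
We have $Z_\varnothing=1$ and $\M_{F,\varnothing}=\M$, and $\varphi_\varnothing$ is the indicator function of $\M-U$. Proposition~\ref{prop:monotone} with $S=F$ and $R=\varnothing$ therefore gives $\varphi_F(\epsilon)\ge Z_F\sum_{x\notin U}\lambda^x$. Equivalently,
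\begin{equation}\label{eq:dom}
\nu\{\xi:\calD_F(\xi)\cap U\ne\varnothing\}\le\Pr[H^*\in U].
\end{equation}
Draw $\xi$ from the distribution that has density $\omegainit(\mathsf s(\xi))/\omega(\mathsf s(\xi))\le\gamma$ with respect to $\nu$. After the flaws $f_1,\ldots,f_i$ have been addressed, let the current state be $\mathsf s(\xi\cdot f_1\cdots f_i)$. By Definition~\ref{def:table}(i), this simulates Algorithm~\ref{alg}.

However the flaws are selected, the trace of the run stays in $\calD_F(\xi)$. Applying~\eqref{eq:dom} to the up-sets $\{h:|h|\ge t\}$ shows that the run is almost surely finite, and applying it to $U$ gives $\Pr[H\in U]\le\gamma\Pr[H^*\in U]$. For rounds, use the up-set $\{h:\hgt(h)\ge s\}$ and recall that the number of rounds is at most $\hgt(H)$. \qed

\section{Examples}

\subsection{The variable model}\label{sec:variable}
Let $\omega$ be a product measure, and let the oracle of $f$ resample the variables on which $f$ depends. Let $\xi$ contain an infinite sequence of independent samples for each variable, as in~\cite{MT}. The state $\mathsf s(\xi)$ consists of the first entries, and $\xi\cdot f$ is obtained by deleting the first entry for each variable of $f$. Property (i) of Definition~\ref{def:table} is clear. Property (iii) holds with $\lambda_f=\omega(f)$, because the deleted entries decide whether $f$ is present and are independent of the rest.

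Property (ii) is immediate if flaws sharing a variable are adjacent. It also holds in the lopsided setting, where each flaw prescribes values for some variables, and distinct flaws are adjacent only if their prescriptions conflict. Indeed, for $f\nsim g$ the element $\xi\cdot fg$ is defined exactly when the first entries of all variables of $f$ and $g$, and the second entries of their common variables, have the prescribed values. This condition and the result are symmetric in $f$ and $g$. So Theorem~\ref{th:table} applies in both settings.

\subsection{Proof of Theorem~\ref{th:lower}(a) (commutativity does not give domination)}
In this example the strategy can use its first step to choose the residue of the remaining running time modulo $L^2$, up to an error less than $L$.

Put $\lambda=1-1/L$, $\Delta=L^2$ and $n=L^2+1$. There are flaws $f_1,\ldots,f_n$ of charge $\lambda$ and $g_0,\ldots,g_{L-1}$ of charge $1/2$. The graph has only loops, so Shearer's condition holds. We have $T^*=X+Y$, where $X=X_1+\cdots+X_n$ with $\Pr[X_i\ge s]=\lambda^s$, where $Y$ is a sum of $L$ such geometric variables with ratio $1/2$, and all summands are independent.

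\paragraph{Residues}
Congruences below are modulo $\Delta$. Let $q_j=\Pr[X\equiv j]$ and $q'_j=\Pr[X-X_1\equiv j]$. For integers $|k|\le\Delta/2$ we have $1-\cos(2\pi k/\Delta)\ge8k^2/\Delta^2$, and so
\[
\bigl|\E\,e^{2\pi\mathrm ikX_1/\Delta}\bigr|^{n-1}=\bigl(1+2\lambda L^2(1-\cos(2\pi k/\Delta))\bigr)^{-L^2/2}\le\Bigl(1+\frac{8k^2}{L^2}\Bigr)^{-L^2/2}\le\frac1{1+4k^2}.
\]
The sum of the last expression over all $k\in\mathbb Z$ is less than $2$. Fourier inversion gives $q'_j<2/\Delta$ for all $j$, and hence also $q_j<2/\Delta$. Put $m_j=1-\Delta q_j/2>0$. Since $q_j=\lambda q_{j-1}+(1-\lambda)q'_j$, we have
\[
m_j-\lambda m_{j-1}=(1-\lambda)(1-\Delta q'_j/2)>0.
\]

\paragraph{States}
A state is a pair $(j,v)$, where $j\in\mathbb Z_\Delta$ and $v$ is either a set $S\subseteq[n]$ or one of four symbols $a,a',b,b'$. Define weights
\begin{gather*}
w(j,a)=\lambda,\qquad w(j,a')=1-\lambda,\qquad w(j,b)=\lambda m_{j-1},\qquad w(j,b')=m_j-\lambda m_{j-1},\\
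w(j,S)=\tfrac\Delta2\Pr\bigl[X\equiv j\text{ and }\{i:X_i>0\}=S\bigr].
\end{gather*}
We discard the states of weight zero, which are $(j,\varnothing)$ for $j\ne0$. Let $\mu_j$ be the restriction of $w$ to $\{(j,a),(j,a')\}$, and let $Q_j$ be its restriction to all other states with first coordinate $j$. Both are probability distributions. Set
\[
\omega=\frac1{3\Delta}\sum_{j}(\mu_j+2Q_j).
\]

\paragraph{Oracles}
As in~\cite{K}, we specify atomic oracles through backward maps. Let $\psi_i(S)=S\cup\{i\}$, $\psi_i(a)=\psi_i(a')=a$ and $\psi_i(b)=\psi_i(b')=b$. Flaw $f_i$ consists of the states $(j,v)$ with $\psi_i(v)=v$. Its nonzero transition probabilities are
\[
A_{f_i}\bigl[(j,\psi_i(v)),\,(j-1,v)\bigr]=\frac{\lambda\,w(j-1,v)}{w(j,\psi_i(v))}.
\]
Each row indexed by a state of $f_i$ sums to $1$. For $a$ and $b$ this is immediate. For a set containing $i$ it holds because $X_i\ge1$ has probability $\lambda$, and given this event $X_i-1$ has the law of $X_i$. From the definition,
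\begin{equation}\label{eq:phase}
\mu_jA_{f_i}=\lambda\mu_{j-1},\qquad Q_jA_{f_i}=\lambda Q_{j-1}.
\end{equation}
Each flaw $g_k$ consists of the states $(j,a)$. Addressing it at $(j,a)$ draws the next state from $Q_{j+kL}$.\footnote{To make the flaws $g_k$ distinct as sets, add for each $k$ a state of tiny mass that lies only in $g_k$, and let the oracle send it to a new flawless state of twice that mass. The constant $400$ leaves room for this.}

By~\eqref{eq:phase} we have $\omega A_{f_i}=\lambda\omega$. Also $\omega A_{g_k}=\frac\lambda{3\Delta}\sum_jQ_j\le\omega/2$. So the charges are valid, and the oracles are clearly atomic. We check commutativity.
\begin{itemize}\setlength\itemsep{0pt}
\item The entry of $A_{f_i}A_{f_{i'}}$ from $(j,u)$ to $(j-2,v)$ is $\lambda^2w(j-2,v)/w(j,u)$ if $u=\psi_i(\psi_{i'}(v))$, and all other entries vanish. This is symmetric in $i$ and $i'$.
\item In both $A_{f_i}A_{g_k}$ and $A_{g_k}A_{f_i}$, row $(j,a)$ equals $\lambda Q_{j+kL-1}$ and all other rows vanish.
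\item $A_{g_k}A_{g_{k'}}=0$ for all $k,k'$.
\end{itemize}
Being atomic and commutative, the oracles are strongly commutative.

\paragraph{The strategy}
Fix $t\ge2L^3$. With probability $\lambda/3$ the initial state has the form $(j,a)$. Choose $t'\in[t,t+L-1]$ and $k$ with $j+kL\equiv t'$, and address $g_k$. Afterwards, always address the present flaw $f_i$ of least index.

Let $u_1+\cdots+u_n=t'$ with $u_i\ge0$. Consider the walk with flaw sequence $f_1^{u_1}\cdots f_n^{u_n}$ that ends at $(0,\varnothing)$. It obeys our rule, because at each moment the flaws present are exactly those still to be addressed. By~\eqref{eq:phase}, its probability starting from $Q_{t'}$ is $\lambda^{t'}w(0,\varnothing)=\frac\Delta2(1-\lambda)^n\lambda^{t'}$. Summing over $u$, we get $\Pr[T\ge t]\ge\frac{\lambda\Delta}6\Pr[X=t']$.

The ratio $\Pr[X=s+1]/\Pr[X=s]$ equals $\lambda(1+L^2/(s+1))$. It is always at least $\lambda$, and it is at most $1-1/(2L)$ for $s\ge2L^3$. Using $\lambda^L\ge1/4$, we obtain
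\[
\Pr[T\ge t]\ge\frac{L^2}{24}\Pr[X=t]\ge\frac L{48}\Pr[X\ge t].
\]
The lower bound on the ratio also gives $\Pr[X\ge t-y]\le\lambda^{-y}\Pr[X\ge t]$ for integers $y\ge0$. Hence
\[
\Pr[T^*\ge t]\le\E[\lambda^{-Y}]\Pr[X\ge t]=\Bigl(\frac{L-1}{L-2}\Bigr)^L\Pr[X\ge t]\le8\Pr[X\ge t].
\]
Thus $\Pr[T\ge t]\ge\frac L{384}\Pr[T^*\ge t]$. \qed

\subsection{Proof of Theorem~\ref{th:lower}(b) (weak commutativity is not enough)}
As in the counterexample of Harvey and Vondr\'ak~\cite{HV} to the witness tree lemma, many flaws will bias the future of one flaw that is not adjacent to them. Here this is done with weakly commutative oracles.

Put $\beta=1-1/n$. A state consists of bits $x_0,\ldots,x_n$ and a counter $c$ modulo $4n^2$, represented in $(-2n^2,2n^2]$. Under $\omega$ the coordinates are independent. The probability of $c$ is proportional to $\beta^{|c|}$, the bit $x_0$ is uniform, and $x_i=1$ with probability $1/9$ for $i\ge1$. The flaws are $f_i=\{x_i=1\}$, and the graph has only loops. The oracles are as follows.
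\begin{itemize}\setlength\itemsep{0pt}
\item For $i\ge1$, addressing $f_i$ sets $x_i=0$ and adds $n$ to $c$.
\item Addressing $f_0$ sets $x_0=0$ with probability $n^{-2}$ if $c>0$, and with probability $1/2$ otherwise. It then subtracts $1$ from $c$.
\end{itemize}
These oracles are atomic. They are weakly commutative, since they change different bits, they translate $c$, and their sets of possible moves do not depend on $c$.

By atomicity, \eqref{eq:charge} says that $\rho(\sigma'|f,\sigma)\le\lambda_f\,\omega(\sigma')/\omega(\sigma)$. For $i\ge1$ this holds with $\lambda_{f_i}=1/2$, since $8\beta^n\ge2$. For $f_0$ the ratio $\omega(\sigma')/\omega(\sigma)$ is $1/\beta$ if $c>0$ and $\beta$ otherwise. As $\beta^2\ge1/2$, we can take $\lambda_{f_0}=\beta$. Hence $W=\sum_f\lambda_f/(1-\lambda_f)=2n-1$.

With probability at least $1/8-o(1)$, the initial state has $x_0=1$, has $0\le c\le n^2$, and lies in at least $n/10$ of the other flaws. Address those flaws first. The counter then lies in $[n^2/10,2n^2]$, and with probability at least $9/10$ the flaw $f_0$ is addressed at least $n^2/10$ times. So $\Pr[T\ge n^2/10]\ge1/10$ for large $n$. In contrast, $\Pr[T^*\ge n^2/10]=e^{-\Omega(n)}$. \qed

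\end{document}
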